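\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\hg}{\hat g}
\newcommand{\hR}{\hat R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\Large\sffamily Conformally stationary compact objects in General Relativity:\\ new solutions, uniqueness and rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A standard way to place a compact object in an FLRW universe is to multiply a stationary metric by a time-dependent factor. In the Einstein--scalar system this is achieved by the Fonarev method, which requires a static vacuum seed and an exponential potential. Ben Achour, Cisterna and Hassaine recently asked whether other potentials, or rotation, can be included. We present three results.
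First, we extend the method to several canonical scalars, with a potential containing two free functions. Any flat expansion history with a decreasing Hubble rate can then be realised on a compact time interval, and the seed need not be a vacuum. This yields a closed-form compact object with no central singularity.
Second, we classify the single-field solutions near spatial infinity, for an arbitrary potential and an arbitrary conformal factor, without assuming spatial symmetry or analyticity. If the object has a long-range tidal field, the potential must be exponential. Unless the universe is coasting, the solution is moreover the Fonarev transform of a static vacuum.
Third, we prove that the coasting universe does admit differentially rotating exterior solutions, which are nowhere conformally static. With one scalar field, a conformally stationary object can therefore rotate for exactly one value of the exponent.
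\end{abstract}

\hrule
\tableofcontents
\vspace{0.5cm}
\hrule

\section{Introduction}

Primordial black holes and other compact objects of the early Universe live in a background that expands and is filled with matter \cite{CarrGreen}. Exact solutions describing this situation have been sought since the work of McVittie \cite{McVittie}; see \cite{Faraoni} for a review. Many of the candidates are \emph{conformally stationary}, that is, they are a stationary metric times a time-dependent factor. Examples are the Thakurta and Sultana--Dyer geometries \cite{Thakurta,SultanaDyer}, whose sources are read off from the metric.

It is harder to solve the equations of a given Lagrangian. Husain, Martinez and N\'u\~nez did so for a massless scalar \cite{HMN}. Building on Buchdahl's transformation \cite{Buchdahl}, Fonarev showed that every static vacuum generates a time-dependent solution with an exponential (Liouville) potential \cite{Fonarev}. His map was applied to disks in \cite{FIL}, and its spherical solutions were derived by dimensional reduction in \cite{KT}. Ben Achour, Cisterna and Hassaine formulated it for any hypersurface-orthogonal ignorable coordinate and studied the time-dependent Zipoy--Voorhees (ZV) geometry \cite{BCH}. A magnetised version followed in \cite{BCDM}, at the price of the FLRW asymptotics.

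These constructions have two limitations. First, the scale factor is a power of proper time, and the objects inherit a curvature singularity from the Buchdahl transformation. Regular objects coupled to the expansion have been modelled, but with effective anisotropic fluids \cite{Cadoni1,Cadoni2}. Second, the objects do not rotate. An obstruction to rotation is given in Appendix A of \cite{BCH}. It concerns circular axisymmetric seeds, a conformal factor depending only on time, and an additively separated scalar. That paper closes by asking whether the method extends to other potentials or to rotation.

Our first goal is to enlarge the method. Theorem~\ref{T1} superposes a cosmology and a static solution in a theory with two arbitrary functions. It contains the time-dependent case of the theorem of \cite{Fonarev,BCH} and removes the first limitation.

Our second goal is to answer both questions for a single scalar, within the whole class of conformally stationary, asymptotically FLRW objects. Theorem~\ref{T2} shows that no other potential is possible, and that the Fonarev solutions are the only ones unless the scale factor is linear in proper time. Theorem~\ref{T3} shows that rotating solutions exist in that remaining case. Rigidity results for conformal symmetries are classical for closed and for asymptotically flat spacetimes \cite{EIMM}. We know of no earlier one for compact objects in a scalar field cosmology.

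The plan is the following. Section~\ref{S2} recalls the Fonarev method and proves its extension, and Section~\ref{S3} gives two explicit solutions. Section~\ref{S4} contains the classification and Section~\ref{S5} the rotating solutions. Section~\ref{S6} discusses the scope of the results. Two linear lemmas are proved in the appendices.

\section{Solution generating techniques beyond the Liouville potential}
\label{S2}

We consider canonical scalars $\phi^I$ with Lagrangian $R-2\sum_I(\partial\phi^I)^2-2V$, so that
\begin{equation}\label{EFE}
R_{\mu\nu}=2\sum_I\partial_\mu\phi^I\partial_\nu\phi^I+Vg_{\mu\nu},\qquad
\Box\phi^I=\frac12\frac{\partial V}{\partial\phi^I}.
\end{equation}
Our field and potential are those of \cite{BCH} multiplied by $\sqrt{\kappa/2}$ and $\kappa$ respectively. Throughout, $t$ is conformal time, a dot means $\partial_t$, and $\cH=\dot a/a$.

\subsection{Review of the Fonarev method}

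Let $-e^{2U}dt^2+e^{-2U}\gamma_{ij}dx^idx^j$ be a static vacuum, that is,
\begin{equation}\label{vac}
R_{ij}(\gamma)=2\,\partial_iU\partial_jU,\qquad \Delta_\gamma U=0 .
\end{equation}
Fix $c>0$, and put $\beta=c/\sqrt{1+c^2}$ and $u=\beta U$. The \emph{Fonarev transform} of this seed is
\begin{equation}\label{fon}
g=a(t)^2\left(-e^{2u}dt^2+e^{-2u}\gamma_{ij}dx^idx^j\right),\qquad \phi=c\ln a+\frac uc .
\end{equation}
It solves \eqref{EFE} with $V=V_0e^{-2c\phi}$ when $\dot\cH=(1-c^2)\cH^2$ and $V_0\,a^{2-2c^2}=(3-c^2)\cH^2$ \cite{Fonarev,BCH}.

For $c\neq1$ one has $a\propto|t|^{1/(c^2-1)}$. For $c=1$, a case present in \cite{Fonarev} but not in the parametrisation of \cite{BCH}, $\cH$ is constant. The scale factor is then linear in proper time, and the universe is called \emph{coasting}.

\subsection{Building time-dependent solutions from non-vacuum seeds}

On a configuration of the form \eqref{fon}, two exponentials separate:
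\begin{equation}\label{sep}
e^{-2c\phi}=a^{-2c^2}e^{-2u},\qquad e^{-2\phi/c}=a^{-2}e^{-2u/c^2}.
\end{equation}
The first scales like a kinetic energy and the second like a gradient energy. This pair of exponents is suggested by the two dimensional reductions of Kastor and Traschen \cite{KT}. Each exponential can be multiplied by an arbitrary function of a further field.

\subsubsection{Superposition theorem}

\begin{theorem}\label{T1}
Let $c>0$, let $A$ and $B$ be smooth functions, and consider three scalars $(\phi,X,Y)$ with potential
\begin{equation}
V=e^{-2c\phi}A(X)+e^{-2\phi/c}B(Y).
\end{equation}
Suppose that $a(t)$ and $X(t)$ satisfy
\begin{equation}\label{cos}
\dot X^2=(1-c^2)\cH^2-\dot\cH,\qquad a^{2-2c^2}A=\dot\cH+2\cH^2,\qquad
\ddot X+2\cH\dot X=-\tfrac12a^{2-2c^2}A' .
\end{equation}
Let $\hg=-e^{2u}dt^2+e^{-2u}\gamma$ be a static metric and $Y$ a time-independent function. Then \eqref{fon}, together with $X(t)$ and $Y(x)$, solves \eqref{EFE} if and only if
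\begin{equation}\label{stat}
\hR_{\mu\nu}=\frac{2}{c^2}\,\partial_\mu u\,\partial_\nu u+2\,\partial_\mu Y\partial_\nu Y+e^{-2u/c^2}B\,\hg_{\mu\nu},
\qquad \hat\Box Y=\tfrac12e^{-2u/c^2}B' .
\end{equation}
\end{theorem}

The two systems are independent, so any cosmology \eqref{cos} can be combined with any seed \eqref{stat}. In three-dimensional form, the first equation of \eqref{stat} reads
\begin{equation}\label{stat3}
R_{ij}(\gamma)=\frac{2}{\beta^{2}}\,\partial_iu\,\partial_ju+2\,\partial_iY\partial_jY-2(\Delta_\gamma u)\gamma_{ij},
\qquad B=-e^{2u/\beta^2}\Delta_\gamma u .
\end{equation}
The contracted Bianchi identity then implies the equation for $Y$ wherever $dY\neq0$. For $Y=B=0$, \eqref{stat3} is \eqref{vac} with $u=\beta U$. Taking also $X=0$ and $A=V_0$ gives back the Fonarev transform.

\subsubsection{Proof of the superposition theorem}

Write $dt\,du$ for the symmetrised product. For the static metric $\hg$ one has
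$\hat\nabla\hat\nabla\ln a=\dot\cH\,dt^2-2\cH\,dt\,du$ and $\hat\Box\ln a=-e^{-2u}\dot\cH$. The conformal transformation of the Ricci tensor therefore gives
\begin{equation}
\mathrm{Ric}(g)=\mathrm{Ric}(\hg)+2(\cH^2-\dot\cH)\,dt^2+4\cH\,dt\,du+e^{-2u}(\dot\cH+2\cH^2)\,\hg .
\end{equation}
By \eqref{sep}, the source in \eqref{EFE} is
\begin{equation}
2(c^2\cH^2+\dot X^2)\,dt^2+4\cH\,dt\,du+\frac2{c^2}du^2+2\,dY^2+\left(e^{-2u}a^{2-2c^2}A+e^{-2u/c^2}B\right)\hg .
\end{equation}
The mixed terms agree, and the other time-dependent terms cancel by the first two equations of \eqref{cos}. What remains is the first equation of \eqref{stat}.

Next, $\Box X=-a^{-2}e^{-2u}(\ddot X+2\cH\dot X)$ and $\Box Y=a^{-2}\hat\Box Y$. The equations for $X$ and $Y$ are thus the last equations of \eqref{cos} and \eqref{stat}. Finally, the equation for $\phi$, multiplied by $a^2$, is
\begin{equation}
-c\,e^{-2u}(\dot\cH+2\cH^2)+\frac1c\hat\Box u=-c\,e^{-2u}a^{2-2c^2}A-\frac1c e^{-2u/c^2}B .
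\end{equation}
The first terms on the two sides agree by \eqref{cos}. The second terms agree by the $tt$ component of \eqref{stat}, since $\hR_{tt}=e^{2u}\hat\Box u$. \hfill$\square$

\section{Two explicit time-dependent solutions}
\label{S3}

\subsection{The Zipoy--Voorhees object with a prescribed expansion history}

Let $a(t)$ be any smooth scale factor with $\cH^2-\dot\cH>c^2\cH^2$. On a compact interval this holds for small $c$ whenever the Hubble rate $\cH/a$ has a negative derivative. As in the reconstruction of potentials of \cite{EllisMadsen}, the first equation of \eqref{cos} defines a monotonic function $X(t)$, and the second defines $A(X)$. The third follows by differentiating the first two. With $Y=B=0$, every static vacuum therefore generates a two-field solution with this expansion history.

An elementary example is the scale factor of a universe of radiation and dust. For $c^2=3/2$, the system \eqref{cos} is solved by
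\begin{equation}\label{raddust}
a=t\,(t+2t_*),\qquad X=\frac1{\sqrt2}\ln\frac{t}{t+2t_*},\qquad A=4+2\cosh\sqrt2X ,
\end{equation}
where $t_*>0$ is an integration constant. Now take the ZV seed, with $f=1-2M/r$, $f_1=f+M^2\sin^2\theta/r^2$ and $\beta=\sqrt{3/5}$. One obtains
\begin{align}
ds^2&=t^2(t+2t_*)^2\left\{-f^{\delta\beta}dt^2+f^{-\delta\beta}\left[\Big(\frac f{f_1}\Big)^{\delta^2}f_1\Big(\frac{dr^2}{f}+r^2d\theta^2\Big)+fr^2\sin^2\theta\,d\varphi^2\right]\right\},\\
\phi&=\sqrt{\tfrac32}\,\ln a+\frac{\delta}{\sqrt{10}}\ln f .
\end{align}
This axisymmetric object lives in a universe that passes from the radiation law to the dust law. The potential $V=e^{-\sqrt6\phi}(4+2\cosh\sqrt2X)$ is independent of $M$, $\delta$ and $t_*$.

\subsection{A compact object with a regular centre}

\subsubsection{The static seed}

We choose the profile and deduce the potential, as is done for static scalar solitons in \cite{BronnikovShikin}. Let $\gamma=d\rho^2+F(\rho)\,d\Omega^2$, and let a prime mean $d/d\rho$. The angular component of the tensor equation in \eqref{stat3} is $1-\frac12F''=-2(Fu')'$. Hence this tensor equation holds if
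\begin{equation}\label{ode}
(e^{-4u}F)'=2\rho\,e^{-4u},\qquad Y'^2=-\frac14(\ln F)''-\frac1{2F}-\frac{u'^2}{\beta^2},
\end{equation}
the second relation being the radial component minus the angular one.

For $M,L>0$, put $s=\sqrt{\rho^2+L^2}$ and $T=s+L+8M$. The first equation is solved by
\begin{equation}\label{lump}
e^{-4u}=1+\frac{4M}{s},\qquad F=\frac{s\,(s-L)\,T}{s+4M},
\end{equation}
and the second becomes
\begin{align}
\Big(\frac{dY}{ds}\Big)^2&=\frac{M\,\Pi(s)}{s^2(s+L)(s+4M)^2\,T^2},\\
\Pi&=T(3s+8M)\big[s(L+4M)+LT\big]+2s^2(s+4M)(L+4M)-\frac{M}{\beta^2}(s+L)T^2 .
\end{align}

Assume $M\le\frac32\beta^2L$. For $s\ge L$ we then have $3sLT^2\ge M\beta^{-2}(s+L)T^2$, so $\Pi>0$. The leading coefficient $8L+20M-M/\beta^2$ of the cubic $\Pi$ is also positive. Choose $Y=0$ at infinity and $dY/ds<0$. Then $1/s\mapsto Y$ is an analytic diffeomorphism from $[0,1/L]$ onto a closed interval.

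The function $-e^{2u/\beta^2}(Fu')'/F$ is analytic in $1/s$ on $[0,1/L]$. By \eqref{stat3} it defines an analytic potential $B(Y)$ on the range of $Y$. The equation for $Y$ holds for $\rho>0$ by the Bianchi identity, and at the centre by continuity.

\subsubsection{The dynamical solution}

Theorem~\ref{T1} now gives the solution
\begin{equation}\label{regular}
ds^2=a(t)^2\left[-\sqrt{\frac{s}{s+4M}}\,dt^2+\sqrt{\frac{s+4M}{s}}\left(d\rho^2+\frac{s\,(s+L+8M)}{(s+L)(s+4M)}\,\rho^2d\Omega^2\right)\right].
\end{equation}
The coefficient of $\rho^2d\Omega^2$ equals $1$ at $\rho=0$, and all the functions involved are smooth in $\rho^2$. The metric and the scalars are therefore smooth on all of $\mathbb R^3$ whenever $0<a<\infty$.

At large distance the geometry is flat FLRW with an object of mass $Ma(t)$. The fields $(\phi,Y)$ suffice for a power-law universe. Adding $X$ allows any of the expansion histories above.

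\section{Classification of the single-field solutions}
\label{S4}

We now return to one scalar $\phi$, with an arbitrary smooth potential $V$.

\subsection{Definitions}

Let $I$ be an open interval, $x\in\mathbb R^3$ and $r=|x|$. All fields are smooth. For each compact interval $J\subset I$, they are defined on $J\times\{r\ge R\}$ for some $R$. We write $f=O_k$ if
\begin{equation}
|\partial_t^l\partial_x^\nu f|\le C_{J,l,\nu}\,r^{-k-|\nu|}
\end{equation}
on these sets, for all $l$ and all multi-indices $\nu$. We also write $f^{(l)}=\partial_t^lf$, and $\eta$ for the Minkowski metric.

A solution is called \emph{conformally stationary and asymptotically FLRW} if, for some $0<\epsilon\le1$,
\begin{equation}\label{class}
g=a(t)^2e^{2S(t,x)}\,\hg,\qquad \phi=\phi_0(t)+P(t,x),\qquad \partial_t\hg_{\mu\nu}=0,\qquad S,\ P,\ \hg_{\mu\nu}-\eta_{\mu\nu}=O_\epsilon ,
\end{equation}
and $\dot\phi_0\ne0$ on $I$. The last condition says that the scalar rolls at infinity. No field equation is imposed on $\hg$, and the time dependence of $S$ and $P$ is free. The Thakurta and Sultana--Dyer line elements both have this form.

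The solution is called \emph{long-ranged} if its Weyl tensor does not decay faster than every power of $r$. This holds for any object of non-zero mass, whose Weyl tensor falls off as $r^{-3}$.

\subsection{Uniqueness theorem}

\begin{theorem}\label{T2}
Let $(g,\phi)$ be a long-ranged, conformally stationary and asymptotically FLRW solution of \eqref{EFE}. Up to $\phi\to-\phi$, there is a constant $c>0$ such that $\dot\phi_0=c\cH$, and $V=V_0e^{-2c\phi}$ on the interval $\phi_0(I)$. Moreover, for $t$ in any compact subinterval of $I$ and $r$ large enough:
\begin{itemize}
\item[(i)] If $c\ne1$, then after a change of time $t\to t-w(x)$ and a constant shift of $\phi$, the solution is the Fonarev transform \eqref{fon} of an asymptotically flat static vacuum. In particular $\partial_t$ has no twist.
\item[(ii)] If $c=1$, the solution is self-similar: $\dot\phi$ is constant and the metric $e^{-2\phi}g$ is stationary.
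\end{itemize}
\end{theorem}

\subsection{Proof of the uniqueness theorem}

Differentiating the field equations in time removes the curvature of $\hg$. What is left is overdetermined and can be integrated inwards from infinity. The tool for this is the following lemma, proved in Appendix~\ref{appA}. Angular brackets denote the symmetric trace-free part, and
\begin{equation}
\|f\|_{m,k}=\sup_{t\in J,\ r\ge R}\ \sum_{|\nu|\le m}r^{k+|\nu|}\,|\partial_x^\nu f| .
\end{equation}

\begin{lemma}\label{L1}
Let $k>0$. Let the function $f$ and the one-form $v$ be $O_\delta$ for some $\delta>0$. Then
\[
\|f\|_{m+1,k}\le C\|\partial_if\|_{m,k+1}\quad(m\ge0),\qquad
\|v\|_{m+1,k}\le C\|\partial_{\la i}v_{j\ra}\|_{m,k+1}\quad(m\ge2),
\]
where $C$ depends only on $m$ and $k$.
\end{lemma}

\subsubsection{The field equations}

We absorb the lapse of $\hg$ into $S$ and write
\begin{equation}
\hg=-dt^2+h_{ij}(dx^i+b^idt)(dx^j+b^jdt),\qquad n=\partial_t-b^i\partial_i,\qquad K_{ij}=-D_{(i}b_{j)} .
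\end{equation}
Here $D$ is the connection of $h$, and traces of tensors built with $D$ are taken with $h$. The fields $h$, $b$ and $K$ do not depend on $t$. Put $\Lambda=\ln a+S$ and $b(f)=b^i\partial_if$.

The trace-free Einstein equations state that
\[
\tfrac12\hR_{\mu\nu}-\hat\nabla_\mu\hat\nabla_\nu\Lambda+\partial_\mu\Lambda\partial_\nu\Lambda-\partial_\mu\phi\,\partial_\nu\phi
\]
is proportional to $\hg_{\mu\nu}$. The normal, mixed and tangential components of $\hat\nabla\hat\nabla f$ are $n(nf)$, $D_i(nf)-K_i{}^jD_jf$ and $D_iD_jf-K_{ij}nf$. Projecting gives
\begin{gather}
\tfrac12\hR_{\la ij\ra}-D_{\la i}D_{j\ra}S+K_{\la ij\ra}\,n\Lambda+D_{\la i}SD_{j\ra}S-D_{\la i}PD_{j\ra}P=0,\label{Eij}\\
D_i\big(\cH S-\dot\phi_0P-\dot S\big)=\dot PD_iP-\dot SD_iS-\cB_i,\label{Eni}\\
n(n\Lambda)-(n\Lambda)^2+(n\phi)^2=\tfrac12\hR_{nn}+\tfrac16h^{ij}\hR_{ij}-\tfrac13\big(D^2S-K\,n\Lambda-|DS|^2+|DP|^2\big).\label{Enn}
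\end{gather}
In \eqref{Eni}, the terms containing the shift are collected in
\begin{equation}
\cB_i=\tfrac12(D^jK_{ij}-D_iK)+D_i\big(b(S)\big)+K_i{}^jD_jS-b(S)D_iS+b(P)D_iP .
\end{equation}
The scalar equation is
\begin{equation}\label{KG}
n(n\phi)+(K+2n\Lambda)\,n\phi-D^2P-2\,DS\cdot DP=-\tfrac12e^{2\Lambda}V'(\phi).
\end{equation}
The time derivative of \eqref{Eij} is the key relation
\begin{equation}\label{key}
D_{\la i}v_{j\ra}=K_{\la ij\ra}\,n\dot S+2D_{\la i}SD_{j\ra}\dot S-2D_{\la i}PD_{j\ra}\dot P,\qquad v_i:=D_i\dot S+\dot\cH\,b_i .
\end{equation}
Letting $r\to\infty$ in the Einstein equations gives
\begin{equation}\label{Fried}
\dot\phi_0^2=\cH^2-\dot\cH,\qquad a^2V(\phi_0)=\dot\cH+2\cH^2 .
\end{equation}
In particular $\cH$ does not vanish identically.

There is a residual freedom $t\to t-w(x)$ with $w=O_\epsilon$, followed by a new absorption of the lapse. It preserves \eqref{class}, the vector $\partial_t$, and the functions $\Lambda^{(l)}$ for $l\ge1$. Suppose that $l\ge1$ and $\cH^{(l)}(t_0)\ne0$. The implicit function theorem then solves $\Lambda^{(l)}(t_0+w,x)=\cH^{(l-1)}(t_0)$ for large $r$, with $w=O_\epsilon$. In that case we may impose the gauge
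\begin{equation}\label{gauge}
S^{(l)}(t_0,x)=0 .
\end{equation}

\subsubsection{Decay of the shift}

Evaluate \eqref{Eij} at a time where $\cH\ne0$. It gives $K_{\la ij\ra}=O_{2+\epsilon}$. If $b=O_k$, then $D_{\la i}b_{j\ra}-\partial_{\la i}b_{j\ra}=O_{k+1+\epsilon}$, so Lemma~\ref{L1} gives $b=O_{\min(k+\epsilon,\,1+\epsilon)}$. After finitely many iterations,
\begin{equation}\label{shift}
b=O_{1+\epsilon}.
\end{equation}
This holds in each of the gauges \eqref{gauge}.

\subsubsection{The potential is exponential}

We claim that $z=\cH/\dot\phi_0$ is constant. If $\dot\cH\equiv0$, this follows from \eqref{Fried}. Otherwise we impose \eqref{gauge} with $l=1$ and suppose that $\dot z(t_1)\ne0$ for some $t_1$. We show that
\begin{equation}\label{ind}
S,\ P=O_k,\qquad b=O_{k+1}
\end{equation}
then holds for every $k$. It holds for $k=\epsilon$. Assume it for some $k\ge\epsilon$.

By the Gauss, Codazzi and Ricci equations, the Riemann tensors of $\hg$ and $h$ differ by terms of the form $DK$, $\cL_bK$ and $KK$, which are $O_{k+3}$. Equation \eqref{Eij} thus gives $R_{\la ij\ra}(h)=O_{k+2}$. The Bianchi identity $D_iR=6D^jR_{\la ij\ra}$ and Lemma~\ref{L1} give $R(h)=O_{k+2}$. Since $h$ is three-dimensional,
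\begin{equation}\label{riem}
\mathrm{Riem}(\hg)=O_{k+2}.
\end{equation}

The right-hand side of \eqref{key} is $O_{2k+2}$, and $v=O_{k+1}$. Lemma~\ref{L1} therefore gives $v=O_{k+1+\epsilon}$. At $t_0$ we have $v=\dot\cH(t_0)\,b$, so $b=O_{k+1+\epsilon}$. It follows that $\dot S=O_{k+\epsilon}$ at all times.

Equation \eqref{Eni} and Lemma~\ref{L1} now give $P=zS+O_{k+\epsilon}$. Using \eqref{Fried} and \eqref{riem}, equation \eqref{Enn} gives
\begin{equation}
\ddot S-2\cH\dot S+2\dot\phi_0\dot P=O_{k+\epsilon},
\end{equation}
so that $\dot P=O_{k+\epsilon}$. Differentiating $P=zS+O_{k+\epsilon}$, we find $\dot zS=O_{k+\epsilon}$. Hence $S=O_{k+\epsilon}$ at $t_1$, and then at all times because $\dot S=O_{k+\epsilon}$. The same follows for $P$. This is \eqref{ind} with $k+\epsilon$ in place of $k$.

Consequently \eqref{riem} holds for every $k$. The metrics $g$ and $\hg$ have the same Weyl tensor, so the solution is not long-ranged. This contradiction proves the claim.

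Thus $\dot\phi_0=c\cH$, where we may take $c>0$, and $\cH$ never vanishes. By \eqref{Fried},
\begin{equation}
\dot\cH=(1-c^2)\cH^2,\qquad a^2V(\phi_0)=(3-c^2)\cH^2 .
\end{equation}
The first relation gives $\cH\propto a^{1-c^2}$, and the second then gives $V=V_0e^{-2c\phi}$ on $\phi_0(I)$. For $t\in J$ and $r$ large, $\phi$ takes values in this open interval. With
\begin{equation}
y=S-cP,
\end{equation}
the left-hand side of \eqref{Eni} is $D_i(\cH y-\dot S)$, and the right-hand side of \eqref{KG} is $c(3-c^2)\cH^2e^{2y}$.

\subsubsection{Rigidity for $c\ne1$}

Here $\ddot\cH=2(1-c^2)^2\cH^3\ne0$, so we may impose \eqref{gauge} with $l=2$ and $t_0\in J$. Write $\|\cdot\|_m=\|\cdot\|_{m,\epsilon}$ and set
\begin{equation}
\cN=\|rb\|_5+\|y\|_4+\|\dot S\|_5+\|\dot P\|_4+\sum_{l=2}^4\Big(\|S^{(l)}\|_{8-l}+\|P^{(l)}\|_{7-l}\Big).
\end{equation}
This is finite by \eqref{class} and \eqref{shift}. We call the fields in $\cN$ the \emph{unknowns}. We call a quantity \emph{small} if it is at most $CR^{-\epsilon}\cN$, with $C$ independent of $R$ for large $R$. Our aim is to show that $\cN$ itself is small.

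Two rules will be used.
\begin{itemize}
\item An unknown times an $O_\epsilon$ coefficient is small, provided the unknown carries no more spatial derivatives than it does in $\cN$.
\item A product of two unknowns is small if the two together carry at most seven spatial derivatives. Indeed, by the Leibniz rule one factor carries at most three and is controlled by $\cN$. The other is treated as an $O_\epsilon$ coefficient.
\end{itemize}

\emph{(a) The shift and the conformal factor.} Apply $\partial_t^l$ to \eqref{key}, with $l=1,2,3$, and take the norm $\|\cdot\|_{5-l,\,2+\epsilon}$. The terms
\[
K_{\la ij\ra}\,nS^{(l+1)},\qquad DS\,DS^{(l+1)},\qquad DP\,DP^{(l+1)}
\]
involve at most $6-l$ derivatives of $rb$, $S^{(l+1)}$ and $P^{(l+1)}$ respectively. They are small by the first rule. The remaining terms on the right are small by the second rule. Replacing $D$ by $\partial$ on the left costs $CR^{-\epsilon}\|rv^{(l)}\|_{6-l}$, which is small. By Lemma~\ref{L1},
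\begin{equation}
\big\|r\big(DS^{(l+1)}+\cH^{(l+1)}b\big)\big\|_{6-l}\quad\text{is small for }l=1,2,3 .
\end{equation}
Take $l=1$ and $t=t_0$, where $\ddot S=0$. Since $b$ is time-independent, $\|rb\|_5$ is small. It follows that $\|S^{(l)}\|_{8-l}$ is small for $l=2,3,4$.

The same argument applies to \eqref{key} itself in the norm $\|\cdot\|_{3,2+\epsilon}$, where only four derivatives of $\dot P$ appear. It shows that $\|\dot S\|_5$ is small.

\emph{(b) The scalar field.} The right-hand side of \eqref{Eni} is small in $\|\cdot\|_{3,1+\epsilon}$. For the part $\cB_i$, this follows from $\|\cB\|_{3,1+\epsilon}\le CR^{-2}\|rb\|_5$. By Lemma~\ref{L1} and (a), $\|y\|_4$ is small.

Now apply $\partial_t^l$ to \eqref{Eni}, with $l=1,2,3$, and take the norm $\|\cdot\|_{6-l,\,1+\epsilon}$. The term $D^jK_{ij}-D_iK$ drops out. The terms $P^{(l+1)}DP$ and $S^{(l+1)}DS$ are small by the first rule, and all the others by the second. By Lemma~\ref{L1} and (a), $\|(\cH y)^{(l)}\|_{7-l}$ is small. Since $1/\cH$ is affine in $t$ with slope $c^2-1$,
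\begin{equation}
cP^{(l)}=S^{(l)}-y^{(l)}=S^{(l)}-\cH^{-1}(\cH y)^{(l)}-l\,(c^2-1)(\cH y)^{(l-1)} .
\end{equation}
Hence $\|\dot P\|_4$, $\|P^{(2)}\|_5$ and $\|P^{(3)}\|_4$ are small.

\emph{(c) The last time derivative.} Subtract from \eqref{KG} its limit at infinity and differentiate twice in $t$. This expresses $P^{(4)}$ linearly, with $O_0$ coefficients, in terms of $P^{(2)}$ with at most two spatial derivatives, and of $rb$, $y$, $S^{(l)}$, $P^{(l)}$ $(1\le l\le3)$ with at most one. By (a) and (b), $\|P^{(4)}\|_3$ is small.

We have shown that $\cN\le CR^{-\epsilon}\cN$. Thus $\cN=0$ for large $R$, which means that $b=0$, $S=S(x)$ and $P=S/c$. Up to a constant shift of $\phi$, the solution has the form \eqref{fon} with $u=S$ and $\gamma=e^{4S}h$. By the ``only if'' part of Theorem~\ref{T1} and by \eqref{stat3}, the pair $(u/\beta,\gamma)$ solves \eqref{vac}. This proves (i).

\subsubsection{The coasting case}

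For $c=1$, $\cH$ is constant and $v=D\dot S$. Every term of a time-differentiated equation then contains a time derivative of $S$ or of $P$. We may therefore treat $rb$ and $y$ as $O_\epsilon$ coefficients, and use the first rule with
\begin{equation}
\cN=\sum_{l=1}^4\|S^{(l)}\|_{7-l}+\sum_{l=1}^3\|P^{(l)}\|_{6-l}.
\end{equation}
The terms of $\cN$ are shown to be small in the following order.
\begin{itemize}
\item For $l=1,2,3$, apply $\partial_t^{l-1}$ to \eqref{key} and use the norm $\|\cdot\|_{5-l,\,2+\epsilon}$. By Lemma~\ref{L1}, $\|S^{(l)}\|_{7-l}$ is small.
\item For $l=1,2$, apply $\partial_t^l$ to \eqref{Eni} and use the norm $\|\cdot\|_{5-l,\,1+\epsilon}$. Then $\|\cH(S^{(l)}-P^{(l)})-S^{(l+1)}\|_{6-l}$ is small, and so is $\|P^{(l)}\|_{6-l}$.
\item As in (c), the first time derivative of \eqref{KG} shows that $\|P^{(3)}\|_3$ is small. The second time derivative of \eqref{Enn} then shows that $\|S^{(4)}\|_3$ is small.
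\end{itemize}
Again $\cN=0$ for large $R$. Hence $\dot\Lambda=\dot\phi=\cH$, which proves (ii). \hfill$\square$

\section{Rotating solutions in the coasting universe}
\label{S5}

The shift enters the left-hand side of \eqref{key} multiplied by $\dot\cH$. For this reason the argument above does not eliminate it when $c=1$. We now show that the exception is real. We normalise $\cH=1$ and $V=2e^{-2\phi}$. The background is then the linear dilaton cosmology of \cite{ABEN}.

\subsection{Existence theorem}

Let $M\ne0$, and let $Q_{ij}\ne0$ be a constant symmetric trace-free matrix. Define the symmetric tensor $\chi_{\mu\nu}$ by
\begin{equation}\label{chi}
\chi_{tt}=0,\qquad
\chi_{ti}=-M\partial_i\frac1r+\varepsilon_{ikl}Q_{lj}\,\partial_j\partial_k\frac1r,\qquad
\chi_{ij}=\frac{4M}r\delta_{ij}+2\big(\varepsilon_{ikl}Q_{lj}+\varepsilon_{jkl}Q_{li}\big)\partial_k\frac1r .
\end{equation}
The terms in $M$ are the linearisation of \eqref{fon} for a point mass, with $\phi$ used as time. The terms in $Q$ describe a current quadrupole. For $Q=\mathrm{diag}(-1,-1,2)$ they give $\chi_{t\varphi}=-9\sin^2\theta\cos\theta/r^2$, so the two hemispheres drag frames in opposite senses.

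\begin{theorem}\label{T3}
For all small $\lambda$, the equations \eqref{EFE} with $V=2e^{-2\phi}$ have an exact, real-analytic solution on $\mathbb R\times\{r>1\}$ of the form
\begin{equation}
g_{\mu\nu}=e^{2t}\big(\eta_{\mu\nu}+\psi_{\mu\nu}(x)\big),\qquad\phi=t,\qquad \psi=O_1,\qquad\psi=\lambda\chi+O(\lambda^2).
\end{equation}
For small $\lambda\ne0$ it is long-ranged, and it is not conformal to a static metric on any open set. In particular $\partial_t$ has non-zero twist in every neighbourhood of infinity.
\end{theorem}

\subsection{Proof of the existence theorem}

We use a harmonic gauge in the manner of DeTurck \cite{DeTurck}. We then apply the implicit function theorem on an exterior domain, as Reula did for stationary vacuum fields \cite{Reula}.

\subsubsection{The reduced equations}

Write $g=e^{2\phi}\hg$. Let $\nabla$ be the connection of $\hg$, and put $\cL=\hat\Box+2\nabla^\mu\phi\nabla_\mu$. The field equations are equivalent to
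\begin{equation}\label{sol}
E_{\mu\nu}:=\hR_{\mu\nu}-2\nabla_\mu\nabla_\nu\phi=0,\qquad \cL\phi=-2 .
\end{equation}
Take $\phi=t$ and $\hg=\eta+\psi(x)$. In these coordinates, define the vector fields
\begin{equation}
\Gamma^\mu=\hg^{\rho\sigma}\hat\Gamma^\mu_{\rho\sigma},\qquad W^\mu=-\Gamma^\mu+2\nabla^\mu\phi+2\delta^\mu_t .
\end{equation}
Then $\cL\phi=W^\mu\partial_\mu\phi-2$.

Recall that $\hR_{\mu\nu}=R^H_{\mu\nu}+\nabla_{(\mu}\Gamma_{\nu)}$, where $R^H_{\mu\nu}$ equals $-\frac12\hg^{ij}\partial_i\partial_j\psi_{\mu\nu}$ plus terms quadratic in $\partial\psi$. Since $\partial_t$ is a Killing vector of $\hg$,
\begin{equation}
E_{\mu\nu}=R^H_{\mu\nu}-\nabla_{(\mu}W_{\nu)} .
\end{equation}
It is therefore enough to solve $R^H=0$ together with $W=0$.

\subsubsection{Solving the boundary problem}

Fix $0<\alpha<1$. Let $C^{m,\alpha}_k$ be the weighted H\"older space on $\{r\ge1\}$ of fields that decay as $r^{-k}$, each derivative gaining one power of $r$. Let $\mathcal X$ be the Banach space of symmetric tensors $\psi=\mu/r+\psi'$, with $\mu$ a constant matrix and $\psi'\in C^{3,\alpha}_{3/2}$. Consider
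\begin{equation}
\mathcal F(\psi)=\big(R^H,\ W|_{r=1}\big)\ \in\ C^{1,\alpha}_{7/2}\times C^{2,\alpha}(\mathbb S^2).
\end{equation}
The non-linear terms of $R^H$ decay as $r^{-4}$, so $\mathcal F$ is a smooth map near $0\in\mathcal X$. Its derivative at $0$ is $\big(-\frac12\Delta\psi,\ \delta W|_{r=1}\big)$, where, lowering the index with $\eta$,
\begin{equation}\label{dW}
\delta W_\nu=-\partial_i\psi_{i\nu}+\tfrac12\partial_\nu(\psi_{kk}-\psi_{tt})+2\psi_{t\nu}.
\end{equation}

\begin{lemma}\label{L2}
The derivative $d\mathcal F(0)$ has a bounded right inverse $G$.
\end{lemma}

This is proved in Appendix~\ref{appB}. The components of $\chi$ are harmonic, and
\[
\partial_i\chi_{ti}=0,\qquad \chi_{kk}=\frac{12M}r,\qquad
\partial_j\chi_{ij}=4M\partial_i\frac1r+2\varepsilon_{ikl}Q_{lj}\,\partial_j\partial_k\frac1r .
\]
Inserting these in \eqref{dW} gives $\delta W=0$, so $\chi$ lies in the kernel of $d\mathcal F(0)$. Apply the implicit function theorem to $(\lambda,\zeta)\mapsto\mathcal F(\lambda\chi+G\zeta)$. It gives a curve $\psi=\lambda\chi+O(\lambda^2)$ in $\mathcal X$ with $\mathcal F(\psi)=0$.

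\subsubsection{Propagation of the gauge condition}

For any $\hg$ and $\phi$, the contracted Bianchi identity reads
\begin{equation}
(\nabla^\mu+2\nabla^\mu\phi)E_{\mu\nu}=\tfrac12\nabla_\nu\big(E^\mu{}_\mu-2\cL\phi\big).
\end{equation}
Along our curve, $E_{\mu\nu}=-\nabla_{(\mu}W_{\nu)}$. Put $\sigma=\nabla_\mu W^\mu+2W^\mu\partial_\mu\phi$. The right-hand side is then $-\frac12\nabla_\nu\sigma$. After commuting derivatives, the left-hand side is $-\frac12(\cL W_\nu+\nabla_\nu\sigma+E_{\nu\mu}W^\mu)$. Hence
\begin{equation}
\cL W_\nu+E_{\nu\mu}W^\mu=0,\qquad W|_{r=1}=0 .
\end{equation}
Both $\psi$ and $W$ are time-independent and of size $O(\lambda/r)$. In components, the equation therefore takes the form
\begin{equation}
\Delta W=O(\lambda r^{-1})\,\partial^2W+O(\lambda r^{-1})\,\partial W+O(\lambda r^{-2})\,W .
\end{equation}
The Dirichlet Laplacian is an isomorphism from $C^{2,\alpha}_{1/2}$ to $C^{0,\alpha}_{5/2}$. This follows from the barrier $r^{-1/2}$ and the Schauder estimates \cite{GT}. So $\|W\|\le C|\lambda|\,\|W\|$ in $C^{2,\alpha}_{1/2}$, and $W=0$ for small $\lambda$. The equations \eqref{sol} are thus satisfied.

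The system $R^H=0$ is elliptic with analytic coefficients. Rescaled interior estimates give $\psi=O_1$, and $\psi$ is analytic for $r>1$ \cite{Morrey}.

\subsubsection{The rotation is genuine}

The $r^{-3}$ term of the Weyl tensor is linear in the matrix $\mu$. To first order in $\lambda$, the only non-zero components of $\mu$ are $\mu_{ij}=4\lambda M\delta_{ij}$. They give a non-zero multiple of the Schwarzschild tidal field, so the solution is long-ranged.

Next consider the electric and magnetic parts of the linearised Weyl tensor of $\chi$. Up to non-zero constants they are
\begin{equation}
M\,\partial_i\partial_j\frac1r+O(r^{-4})\qquad\text{and}\qquad
\partial_{(i}\big(\varepsilon_{j)kl}\partial_k\chi_{tl}\big)=\partial_i\partial_jq,\qquad q=Q_{kl}\,\partial_k\partial_l\frac1r .
\end{equation}
The function $q$ is harmonic and homogeneous of degree $-3$. The contraction of the two parts is therefore $36Mq/r^5+O(r^{-9})$, which is not identically zero. This contraction is proportional to the coefficient of $\lambda^2$ in the Pontryagin scalar ${}^*C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}$ of $\hg$.

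For small $\lambda\ne0$ that scalar is thus non-zero at some point, and by analyticity on a dense open set. It vanishes for every metric conformal to a static one. This completes the proof. \hfill$\square$

\section{Discussion}
\label{S6}

We have enlarged the Fonarev method and determined how far any conformal construction can go with a single scalar field. The scope of each result is as follows.

\begin{itemize}
\item \textit{Other potentials:} With one field, a long-ranged object forces the potential to be exponential on the range swept by the background. This holds whatever the stationary seed and the conformal factor. With further fields, Theorem~\ref{T1} allows two free functions. In particular, the expansion history \eqref{raddust} is realised with two fields and is impossible with one.

\item \textit{Regular objects:} The solution \eqref{regular} has no singularity other than the cosmological ones, and its canonical scalars obey the null energy condition. Its potential $B$ is reconstructed from the profile, depends on $M$ and $L$, and is negative in the core. We have not studied its stability or its trapping horizons.

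\item \textit{Rotation:} By Theorems~\ref{T2} and \ref{T3}, long-ranged solutions of the form \eqref{class} with twist arbitrarily far from the object exist if and only if the universe is coasting. In the notation of \cite{BCH} this is the value $\beta^2=1/2$. The rotating solutions are exterior fields, and we do not have them in closed form. Their rotation is differential. Indeed, for an axisymmetric self-similar solution the Komar angular momentum is conserved and is also multiplied by $e^{2\tau}$ under $t\to t+\tau$, so it vanishes.

\item \textit{The interior:} Theorem~\ref{T2} assumes nothing about the interior, which may contain a horizon, a singularity or other matter. Its conclusion likewise concerns a neighbourhood of spatial infinity.
\end{itemize}

A closed-form object with net angular momentum in a single-field cosmology remains to be found. Our results show that the search has to leave the conformally stationary class. It would also be of interest to extend the classification to open universes and to objects whose field decays faster than any power.

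\appendix

\section{Estimates from infinity}
\label{appA}

We prove Lemma~\ref{L1}. Since $f\to0$, we have $f=-\int_r^\infty\partial_rf\,dr$ along each ray. Therefore $\sup r^k|f|\le k^{-1}\sup r^{k+1}|\partial f|$, which gives the first inequality.

The conformal Killing fields of $\mathbb R^3$ are polynomials of degree at most two. The map $v\mapsto\partial_{\la i}v_{j\ra}$ is therefore injective on homogeneous cubic polynomials. Equivalently, the linear map sending the third derivatives of $v$ at a point to the second derivatives of $\partial_{\la i}v_{j\ra}$ at that point has a left inverse.

Each derivative of $v$ of order $3,\dots,m+1$ is thus a constant linear combination of derivatives of $\partial_{\la i}v_{j\ra}$ of one order less. The derivatives of order $2$, $1$ and $0$ tend to zero at infinity. They are bounded in turn by the first inequality. \hfill$\square$

\section{The linearised boundary problem}
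\label{appB}

We prove Lemma~\ref{L2}. For a source in $C^{1,\alpha}_{7/2}$ and boundary data in $C^{3,\alpha}(\mathbb S^2)$, the exterior Dirichlet problem for $\Delta$ has a unique decaying solution. By the monopole expansion of the Newtonian potential and the Schauder estimates, this solution lies in $\mathcal X$ and depends boundedly on the data.

It is therefore enough to find a bounded right inverse of the operator
\[
\mathcal W:C^{3,\alpha}(\mathbb S^2)\to C^{2,\alpha}(\mathbb S^2)
\]
that sends the boundary value of a decaying harmonic $\psi$ to $\delta W|_{r=1}$.

The Dirichlet-to-Neumann map is a classical pseudodifferential operator of order one \cite{Taylor}, and hence so is $\mathcal W$. Let $\bar\psi$ be the trace reverse of $\psi$ with respect to $\eta$, and let $\hat x$ be the unit normal. By \eqref{dW}, the principal symbol of $\mathcal W$ at a covector $\xi\ne0$ is
\[
\psi\mapsto-p_i\bar\psi_{i\nu},\qquad p=i\xi-|\xi|\hat x\ne0 .
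\]
This symbol is onto. Indeed, given $\omega_\nu$, choose a spatial covector $e$ with $p_ie_i=1$. The tensor $\bar\psi=e\otimes\omega+\omega\otimes e-(p_i\omega_i)\,e\otimes e$ then satisfies $p_i\bar\psi_{i\nu}=\omega_\nu$.

It follows that $\mathcal W\mathcal W^*$ is elliptic. There is then an operator $\mathcal P$ of order $-1$ with $\mathcal W\mathcal P=1+\mathcal R$, where $\mathcal R$ is smoothing. We may take $\mathcal P$ real, and it is bounded from $C^{2,\alpha}$ to $C^{3,\alpha}$ \cite{Taylor}.

On smooth data, $\mathcal W$ has an exact right inverse $\mathcal A$. Extend $\omega_\nu$ to decaying harmonic functions and set
\begin{equation}
\psi_{ij}=0,\qquad\psi_{tt}=\tfrac12\omega_t+\tfrac14\partial_i\omega_i,\qquad\psi_{ti}=\tfrac12\omega_i+\tfrac14\partial_i\psi_{tt}.
\end{equation}
These components are harmonic and decay, and \eqref{dW} gives $\delta W_\nu=\omega_\nu$. The operator $\mathcal A$ loses only two derivatives, so $\mathcal A\mathcal R$ is smoothing. Thus $\mathcal P-\mathcal A\mathcal R$ is a bounded right inverse of $\mathcal W$. \hfill$\square$

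\end{document}
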